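\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}

\title{Sharp condition for macroscopic realism beyond no-signaling in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
No-signaling in time is a necessary condition for macroscopic realism, but a classical object violates it as soon as the measurement disturbs its later statistics. We derive a condition that tolerates arbitrarily invasive measurements, provided that the object has $d$ states and obeys the same law in every time step. It involves only the time at which a detector first clicks, and it is tight for every $d$. In particular, no step later than the $d$-th can carry the first click with probability above $[d/(d+1)]^{d+1}<1/e$, which proves a bound conjectured on numerical grounds. A $d$-level quantum system under negative result measurements violates this bound for all $d\geq3$, with a probability that tends to one. The full condition can be violated even if the classical object is granted any fixed multiple of the number of quantum levels.
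\end{abstract}

\maketitle

Macroscopic realism (macrorealism) was introduced by Leggett and Garg to make our classical intuition about large objects testable, much as Bell had done for local realism~\cite{LG}. It rests on three postulates~\cite{Leggett}. (1)~\textit{Macrorealism per se}: the object always occupies one of its macroscopically distinct states. (2)~\textit{Non-invasive measurability}: this state can be read without consequences for the object. (3)~\textit{Induction}: later choices do not affect earlier events.

Kofler and Brukner showed that these postulates imply \textit{no-signaling in time} (NSIT), the requirement that the statistics of a measurement be the same with and without an earlier one~\cite{KB} (see also Ref.~\cite{Li}). This criterion is simpler than the Leggett-Garg inequalities and is usually violated in a wider range of parameters. Its maximal quantum violation is now known~\cite{Schild}, and a complete set of NSIT conditions is necessary and sufficient for macrorealism~\cite{Clemente}. What remains is its dependence on the second postulate. A violation can always be blamed on a clumsy measurement~\cite{Wilde}, and control experiments~\cite{Knee} limit the disturbance only for the preparations that they test.

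The postulate cannot be dropped without replacement, because an invasive classical model with unlimited memory reproduces all temporal correlations~\cite{Fritz,Hoffmann}. The established replacement is a limit on the number of internal states~\cite{Zukowski,Brierley,BFK,Review}. Within this framework, Budroni, Vitagliano, and Woods proposed to look at the probability of a record $0\ldots01$, i.e., of a first click at a prescribed step~\cite{BVW}. They bounded it for two states and up to 20 steps by a grid search, and further numerical methods followed~\cite{Weilenmann}. From an extensive numerical survey, Vieira and Budroni conjectured that $1/e$ bounds the classical probability of every record that cannot be produced with certainty, with $0\ldots01$ as the extremal case. They also gave evidence that the quantum value approaches one~\cite{VB}. The general estimate of Norris, Peres, and Zhai for hitting times~\cite{NPZ} does not separate these two values. A classical bound on the variance of the click time is available~\cite{Olamaei}, but it involves records of unlimited length.

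In this work, we derive a family of inequalities for finite records which holds for any number of states and any degree of invasiveness. We call it the \textit{first-click condition}. It is tight, and it contains the conjectured bound for $0\ldots01$ as a special case. We then construct quantum violations in closed form and prove that they approach the algebraic maximum. For arbitrary records we obtain a universal bound as well, though not the conjectured constant. We begin by stating the classical model. The proofs are collected in the Appendix.

An object is prepared and then probed at equally spaced times by a detector, which either stays silent ($a=0$) or clicks ($a=1$). We keep macrorealism per se and induction. In place of non-invasive measurability we make two assumptions. First, everything that changes during a run and matters for later outcomes is described by a variable with at most $d$ values. Second, all steps, each consisting of a time evolution and a measurement, obey the same law. This law may depend on an unrestricted hidden variable $\lambda$ that is fixed by the preparation. We refer to these assumptions as \textit{invasive macrorealism} (IMR$_d$). They amount to mixtures of the finite-state models of Ref.~\cite{BFK}:
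\begin{equation}
\text{IMR}_d\text{:}\;\;P(a_1,\ldots,a_n)=\sum\nolimits_\lambda\rho(\lambda)\,\pi^\lambda\,T^\lambda_{a_1}\cdots T^\lambda_{a_n}\mathbf{1}.\label{eq IMR}
\end{equation}
Here, $\pi^\lambda$ is the initial distribution, $T^\lambda_a(x,y)$ is the probability that state $x$ yields outcome $a$ and turns into state $y$, and $\mathbf{1}$ is a column of ones. The only constraints on the $d\times d$ matrices are that they are non-negative and that $T^\lambda_0+T^\lambda_1$ is stochastic.

For $d=1$ a measurement can leave no trace. The probabilities then factorize for each $\lambda$, as in the macrorealistic model of Ref.~\cite{KB}, and NSIT holds. Already for $d=2$, NSIT can fail maximally: take an object that stays in its state when left alone and is flipped by each measurement.

Let $P_n$ be the probability that the first click occurs in step $n$, and let $F_n=P_1+\cdots+P_n$. An object with $d$ states can count to $d$, so each of $P_1,\ldots,P_d$ can be made equal to one. Beyond step $d$, a path leading to a click must revisit a state, and the loop could have been skipped or repeated. Late clicks are therefore accompanied by earlier and later ones. Our main result, the first-click condition (FCC), gives this observation an exact form. \textit{For every model of the form~(\ref{eq IMR}), every $n\geq d$, and every $k\geq0$,}
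\begin{equation}
\text{FCC:}\;\;F_{n+k}\leq F_n\sum_{j=0}^{k}\binom{d+j-1}{j}\bigl(1-F_n^{1/d}\bigr)^{j}.\label{eq FCC}
\end{equation}
The case $k=1$ relates just two measured numbers,
\begin{equation}
P_{n+1}\leq d\,F_n\bigl(1-F_n^{1/d}\bigr)\leq F_n\ln\frac{1}{F_n}.\label{eq two}
\end{equation}
With $F_n=q^d$, the middle expression is $d\,q^d(1-q)$, which is largest at $q=d/(d+1)$. Hence
\begin{equation}
P_n\leq\Bigl(\frac{d}{d+1}\Bigr)^{d+1}<\frac1e\qquad\text{for all }n>d.\label{eq one}
\end{equation}

To see that the condition is tight, consider the ladder model of Ref.~\cite{BVW}. The object starts on the lowest of $d$ rungs, climbs by one rung with probability $q$ in each step, and triggers the detector when it leaves the top. Then $F_d=q^d$ and
\begin{equation}
P_{d+j}=\binom{d+j-1}{j}\,q^d(1-q)^j,
\end{equation}
so that (\ref{eq FCC}) is an equality at $n=d$ for all $q$ and $k$. In other words, among all classical objects with the same $F_d$, the ladder is the most likely to have clicked by any later time. It also attains (\ref{eq one}) at $n=d+1$. Mixing it with objects that click at once or never fills the whole region below the first bound in (\ref{eq two}). That inequality is thus necessary and sufficient for a pair $(F_d,P_{d+1})$ to have an explanation of the form~(\ref{eq IMR}).

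We now compare with quantum mechanics (QM). Consider a system with $D$ levels, a unitary evolution $\hat U$ per step, and a detector that performs a projective measurement on a single level $|c\rangle$. For the initial state $|\psi_{\rm in}\rangle$,
\begin{equation}
\text{QM:}\;\;P_n=\bigl|\langle c|\hat U\,\bigl[(1-|c\rangle\langle c|)\,\hat U\bigr]^{n-1}|\psi_{\rm in}\rangle\bigr|^2.\label{eq QM}
\end{equation}
One may picture an object that passes repeatedly through the same $D$-arm interferometer, with a detector in one arm. All measurements before the click are then negative result measurements. For every $D\geq2$ we construct $\hat U$ and $|\psi_{\rm in}\rangle$ such that
\begin{equation}
P_{D+1}=\Bigl(1-\frac1D\Bigr)\,D^{-1/(D-1)}.\label{eq value}
\end{equation}
Three arms give $2/(3\sqrt3)\approx0.385$, whereas three classical states allow at most $81/256\approx0.316$. For ten arms the two numbers are $0.697$ and $0.350$. The value (\ref{eq value}) increases with $D$, exceeds $1/e$ for all $D\geq3$, and tends to one. This establishes the limit suggested in Ref.~\cite{VB}, and shows that projective measurements suffice for it. We do not claim optimality at finite $D$; generalized measurements reach $0.437$ already for a qubit~\cite{VMVB}.

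A macrorealist might reply that the object has more states than the interferometer has arms. Two further results address this objection. Let $n$ and $D$ grow with $D/n\rightarrow\alpha\in(0,1)$. First, the best quantum value obeys
\begin{equation}
\max P_n\rightarrow\alpha,\label{eq alpha}
\end{equation}
both for the scheme (\ref{eq QM}) and for arbitrary repeated quantum instruments. Asymptotically, the simple bound (\ref{eq one}) can therefore exclude classical objects with up to $e$ times as many states as there are levels, and this factor cannot be improved. Second, the non-linear condition (\ref{eq two}) has no such limit. For \emph{every} $\alpha\in(0,1)$ and all sufficiently large $n$, there is a scheme (\ref{eq QM}) with
\begin{equation}
P_n>F_{n-1}\ln\frac1{F_{n-1}},\label{eq any}
\end{equation}
which rules out all $d<n$. No fixed number of hidden states per arm is thus enough. The probabilities in this second construction become very small when $\alpha$ is small.

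\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{ll}
Macrorealism (MR) & Invasive macrorealism (IMR$_d$)\\ \hline
No disturbance & Arbitrary disturbance\\
Any states, any dynamics & $d$ states, fixed law\\
No-signaling in time & First-click condition\\
Two arrangements & One arrangement\\
MR $\Rightarrow$ NSIT & IMR$_d$ $\Rightarrow$ FCC\\
QM $\nRightarrow$ NSIT & QM $\nRightarrow$ FCC\\
\emph{Clumsiness can violate it} & \emph{Clumsiness cannot violate it}
\end{tabular}
\end{ruledtabular}
\caption{Assumptions and consequences of the two tests. Quantum mechanics violates both conditions. The last line is the reason for using the first-click condition.}
\label{tab}
\end{table}

Table~\ref{tab} sets the two tests side by side. It is natural to ask whether records other than $0\ldots01$ are constrained in a similar way. For a record $\mathbf a=a_1\ldots a_L$, let $C(\mathbf a)$ be the smallest number of states with which it can be produced with certainty (its deterministic complexity~\cite{VB}). Let $R(\mathbf a)$ be the length of the longest block that occurs at two different positions in $\mathbf a$. We show that IMR$_d$ implies
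\begin{align}
P(\mathbf a)&\leq\tfrac12\quad\text{if }d<C(\mathbf a),\label{eq half}\\
P(\mathbf a)&\leq\tfrac13\quad\text{if }d<C(\mathbf a)-R(\mathbf a)-1.\label{eq third}
\end{align}
A universal bound below one therefore exists. Moreover, all but a fraction $1/L$ of the binary records have $R(\mathbf a)\leq3\log_2L$. Since $1/3<1/e$, the conjectured bound holds for these records up to a logarithmic number of states. We have not been able to replace $1/2$ by $1/e$ in (\ref{eq half}) for all records. This part of the conjecture of Ref.~\cite{VB} remains open, as does the exact maximum of $P_n$ for $n>d+1$.

The loopholes of the present test differ from those of an NSIT test. Inefficient detection, dark counts, and back-action of any strength are covered by the matrices in (\ref{eq IMR}), as long as no run is discarded and any memory of the apparatus is counted in $d$. Slow drifts can be tolerated as well. Suppose that the transition probabilities in step $j$ deviate from the fixed ones by at most $\eta_j$ in total variation distance, whatever the history. Coupling the two processes step by step shows that $P_n$ and $F_n$ change by at most $\eta_1+\cdots+\eta_n$. The three-arm example thus leaves room for a total drift of $0.068$. The limit on $d$, however, is a physical assumption which the original postulates do not contain. Theories with a continuum of dynamical states, such as Bohmian mechanics, are not excluded.

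\textit{Conclusion.} No-signaling in time tests whether a measurement has any effect on later statistics. The first-click condition tests whether the observed statistics can arise from any effect whatsoever on a classical object with $d$ states and a fixed law. It is tight for every $d$ and needs one detector, one experimental arrangement, and $d+1$ steps. In its simplest form it confines a probability to values below $1/e$, while quantum interference brings the same probability arbitrarily close to one.

\subsection{Appendix}

\textit{Proof of the first-click condition.} Write the right-hand side of (\ref{eq FCC}) as $\Psi_{d,k}(F_n)$. Then $\Psi_{d,k}(q^d)$ is the probability of at least $d$ successes in $d+k$ independent trials with success probability $q$. The derivative of this binomial tail with respect to $q$ is $d\binom{d+k}{k}q^{d-1}(1-q)^k$, so that
\begin{equation}
\Psi_{d,k}'(s)=\binom{d+k}{k}\bigl(1-s^{1/d}\bigr)^k.\label{eq deriv}
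\end{equation}
Thus $\Psi_{d,k}$ is concave on $[0,1]$, with $\Psi_{d,k}(1)=1$. By concavity, (\ref{eq FCC}) is preserved under mixing. It suffices to treat a fixed $\lambda$ and a fixed initial state $x$. Models with fewer than $d$ states are included by adding unused ones.

We use induction on $d$ and, for each $d$, on $k$. The case $k=0$ is trivial. For $d=1$ we have $F_n=1-w^n$ with some $w\in[0,1]$, and $\Psi_{1,k}(s)=1-(1-s)^{k+1}$. The claim reads $w^{n+k}\geq w^{n(k+1)}$, which holds for $n\geq1$.

Now let $d\geq2$, $k\geq1$, and $n\geq d$. We say that the object \emph{returns} at step $j\geq1$ if the first $j$ outcomes are 0 and step $j$ is the first step that ends in $x$. Let $\kappa_j$ be the probability of this event, and let $b=1-\sum_j\kappa_j$ be the probability of never returning. If $b=0$, the detector never clicks and there is nothing to prove. Otherwise, let $G_m$ be the probability of a click within $m$ steps, conditioned on never returning. After a return the process starts afresh, so
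\begin{equation}
F_m=b\,G_m+\sum\nolimits_{j=1}^{m}\kappa_j\,F_{m-j},
\end{equation}
with $F_0=0$. As $F_m$ is non-decreasing,
\begin{equation}
b\,G_n\leq F_n,\qquad F_{n+k}\leq b\,G_{n+k}+(1-b)\,F_{n+k-1}.\label{eq split}
\end{equation}

The conditioned process needs one state less. To see this, we use Doob's standard transformation. Let $t(y)=\sum_zT_1(y,z)$ be the click probability in state $y$. Let $h(y)$ be the probability, starting from $y$, that no step before the first click ends in $x$. Then $h(x)=b$ and, for all $y$,
\begin{equation}
h(y)=t(y)+\sum\nolimits_{z\neq x}T_0(y,z)\,h(z).\label{eq h}
\end{equation}
On the set $Y=\{y\neq x:h(y)>0\}$ define
\begin{equation}
\tilde T_0(y,z)=\frac{T_0(y,z)\,h(z)}{h(y)},\qquad\tilde t(y)=\frac{t(y)}{h(y)}.
\end{equation}
By (\ref{eq h}), this is a normalized model with at most $d-1$ states; the state after a click is irrelevant. Let $\tilde F_m(y)$ be its probability of a click within $m$ steps from $y$. A path that leads to a click without returning stays in $Y$ after leaving $x$, and the factors $h$ along it telescope. Therefore, for $m\geq1$,
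\begin{equation}
G_m=\frac{t(x)}{b}+\sum_{y\in Y}\frac{T_0(x,y)\,h(y)}{b}\,\tilde F_{m-1}(y).
\end{equation}
By (\ref{eq h}) at $y=x$, this is a convex combination of 1 and the $\tilde F_{m-1}(y)$, with weights independent of $m$. Since $n-1\geq d-1$, the induction hypothesis applies to each $y\in Y$. Together with concavity and $\Psi_{d-1,k}(1)=1$, it gives
\begin{equation}
G_{n+k}\leq\Psi_{d-1,k}(G_n).\label{eq G}
\end{equation}

Put $F_n=q^d$ and $\gamma=\binom{d+k-1}{k}(1-q)^k$. Counting successes yields the identities
\begin{align}
\Psi_{d-1,k}(q^{d-1})&=\Psi_{d,k-1}(q^d)+\gamma\,q^{d-1},\label{eq id1}\\
\Psi_{d,k}(q^{d})&=\Psi_{d,k-1}(q^d)+\gamma\,q^{d}.\label{eq id2}
\end{align}
Indeed, $\gamma q^{d-1}$ is the probability of exactly $d-1$ successes in $d+k-1$ trials, and $\gamma q^d$ is the probability that the $d$-th success occurs in trial $d+k$. By (\ref{eq deriv}), $\gamma$ is also the slope of $\Psi_{d-1,k}$ at $q^{d-1}$. A concave function lies below its tangents, so (\ref{eq G}) and (\ref{eq id1}) give
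\begin{equation}
G_{n+k}\leq\Psi_{d,k-1}(F_n)+\gamma\,G_n.
\end{equation}
We insert this into (\ref{eq split}), along with the induction hypothesis $F_{n+k-1}\leq\Psi_{d,k-1}(F_n)$, and obtain
\begin{align}
F_{n+k}&\leq\Psi_{d,k-1}(F_n)+\gamma\,b\,G_n\nonumber\\
&\leq\Psi_{d,k-1}(F_n)+\gamma\,F_n=\Psi_{d,k}(F_n).
\end{align}
The last equality is (\ref{eq id2}). This proves (\ref{eq FCC}).

Separating the returns to the initial state is the first step of loop erasure. In Ref.~\cite{NPZ}, loop erasure was combined with spectral methods to compare reversible chains with the ladder. The argument above needs no reversibility.

\textit{Quantum models.} Fix an integer $N\geq D-1$ and $0<r<1$, and let $\omega=e^{2\pi i/N}$. On vectors $\phi=(\phi_0,\ldots,\phi_{N-1})$ define the damped cyclic shift
\begin{equation}
S\phi=(\phi_1,\ldots,\phi_{N-1},r^N\phi_0).
\end{equation}
Its $N$ independent eigenvectors $v^{(p)}$, $p=0,\ldots,N-1$, have the components $v^{(p)}_m=(r\omega^p)^m$. Let $W$ be the span of any $D-1$ of them, which is invariant under $S$. As Hilbert space we take $W\oplus\mathbb C|c\rangle$, and for $\phi\in W$ we set
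\begin{equation}
\hat U\phi=S\phi+\sqrt{1-r^{2N}}\;\phi_0\,|c\rangle.
\end{equation}
This map preserves the norm and therefore extends to a unitary on the whole space. For a unit vector $\psi\in W$, choose $|\psi_{\rm in}\rangle=\hat U^{-1}\psi$. The first step produces $\psi$ without a click, and every further silent step applies $S$. Since $(S^m\psi)_0=\psi_m$ for $0\leq m<N$, eq.~(\ref{eq QM}) becomes
\begin{equation}
P_1=0,\qquad P_{m+2}=(1-r^{2N})\,|\psi_m|^2.\label{eq P}
\end{equation}

To obtain (\ref{eq value}), take $N=D$ and omit the eigenvector $v^{(0)}$. Then $W$ is the orthogonal complement of the vector with components $r^{-m}$. Let $\psi$ be the normalized projection of $(0,\ldots,0,1)$ onto $W$. It satisfies
\begin{equation}
|\psi_{D-1}|^2=1-\frac{r^{-2(D-1)}}{\sum_{m=0}^{D-1}r^{-2m}}=\frac{r^2-r^{2D}}{1-r^{2D}}.
\end{equation}
Hence $P_{D+1}=r^2-r^{2D}$, which increases with $D$ for each $r$. Its maximum, at $r^{2(D-1)}=1/D$, is (\ref{eq value}).

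\textit{Fewer levels than steps.} Let $D/n\rightarrow\alpha\in(0,1)$, and let $A$ be an open arc covering a fraction $\alpha$ of the unit circle. Take a smooth function $g$ with compact support in $A$. Denote its Fourier coefficients by $g_j=\int g(\theta)\,e^{-ij\theta}\,d\theta/2\pi$, and assume $\sum_j|g_j|^2=1$. We first construct schemes with
\begin{equation}
P_n\rightarrow|g_0|^2,\qquad F_{n-1}\rightarrow\sum\nolimits_{j<0}|g_j|^2.\label{eq limit}
\end{equation}
Set $l=n-2$, $K=\lceil\sqrt l\,\rceil$, $N=l+K$, and $r^{2N}=1/N$. For $-l\leq j<K$ define
\begin{equation}
\chi_{l+j}=r^j\sum_{\nu\in\mathbb Z}g_{j+\nu N}=\frac{r^j}{N}\sum_{p=0}^{N-1}g\Bigl(\frac{2\pi p}{N}\Bigr)\,\omega^{-pj}.
\end{equation}
For large $n$, at most $D-1$ terms of the last sum are non-zero, because the support of $g$ lies in a shorter arc than $A$ and $D/N\rightarrow\alpha$. So $\chi$ belongs to a space $W$ of the above kind.

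Since $g$ is smooth, the sum over $\nu$ is bounded by a constant times $(1+\delta)^{-3}$, where $\delta$ is the distance from $j$ to the nearest multiple of $N$. For $j\leq-K$ we have $\delta\geq K$ and $r^{2j}\leq N$. These components contribute $O(NK^{-5})\rightarrow0$ to $\|\chi\|^2$. For $|j|<K$ we have $\delta=|j|$ and $r^j\rightarrow1$ uniformly, and $\chi_{l+j}\rightarrow g_j$ for each fixed $j$. By dominated convergence, the sequence $(\chi_{l+j})_j$, extended by zeros, tends to $(g_j)_j$ in $\ell^2$. Inserting $\psi=\chi/\|\chi\|$ into (\ref{eq P}) gives (\ref{eq limit}). Both limits are continuous in $g$ with respect to the $L^2$ norm. They can therefore be approached arbitrarily closely for any normalized square-integrable $g$ that vanishes outside $A$.

Choosing $g$ constant on $A$ gives $|g_0|^2=\alpha$, which is one half of (\ref{eq alpha}). The other half is a quantum version of the classical estimate in Ref.~\cite{NPZ}. For any repeated instrument, let $\hat E_m$ be the effect operator of a first click in step $m$. One obtains $\hat E_{m+1}$ from $\hat E_m$ by a positive subunital map, so $\|\hat E_{m+1}\|\leq\|\hat E_m\|$. Since $\sum_m\hat E_m\leq1$,
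\begin{equation}
n\,P_n\leq n\,\|\hat E_n\|\leq\sum\nolimits_{m=1}^n\text{Tr}\,\hat E_m\leq D.
\end{equation}

For (\ref{eq any}), let $0<\varepsilon<1$, and let $u$ be the outer function whose modulus is 1 on $A$ and $\varepsilon$ on the rest of the circle~\cite{Rudin}. It is bounded and analytic in the disk, so $u_j=0$ for $j<0$. Moreover, $\ln|u_0|$ is the mean of $\ln|u|$ over the circle, so $|u_0|=\varepsilon^{1-\alpha}$. Let $g=u/\sqrt\alpha$ on $A$ and $g=0$ elsewhere. This function is normalized, and $\sqrt\alpha\,g$ differs from $u$ by at most $\varepsilon$ in norm. Hence
\begin{equation}
\sum_{j<0}|g_j|^2\leq\frac{\varepsilon^2}{\alpha},\qquad|g_0|^2\geq\frac{(\varepsilon^{1-\alpha}-\varepsilon)^2}{\alpha}.
\end{equation}
For small enough $\varepsilon$ we have $\varepsilon^2/\alpha<1/e$ and $(\varepsilon^{-\alpha}-1)^2>\ln(\alpha/\varepsilon^2)$. The function $s\ln(1/s)$ is continuous and increasing on $[0,1/e]$, so (\ref{eq any}) holds for all large $n$.

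\textit{Arbitrary records.} Write $C=C(\mathbf a)$, $R=R(\mathbf a)$, and $\mathbf s_i=a_{i+1}\ldots a_L$. If $\mathbf s_j$ is a prefix of $\mathbf s_i$ for some $i<j$, then $\mathbf a$ is produced with certainty by a chain of states $0,\ldots,j-1$ that closes into a loop at state $i$, so that $C\leq j$. Consequently, none of $\mathbf s_0,\ldots,\mathbf s_{C-1}$ is a prefix of another, and they are mutually exclusive as beginnings of a record.

Fix $\lambda$. Let $M_i$ be the largest probability, over all initial states, that the record begins with $\mathbf s_i$, and let $y_i$ be a state that attains it. Conditioning on the first step shows that
\begin{equation}
P(\mathbf a|\lambda)\leq M_0\leq M_1\leq\cdots\leq M_L=1.
\end{equation}
If $y_i=y_j$ for some $i<j<C$, then $M_i+M_j\leq1$, and hence $M_i\leq1/2$. For $d<C$ such a coincidence must occur, which proves (\ref{eq half}).

Now suppose $M_0>1/3$, and let $i_*$ be the first index with $M_{i_*}>1/2$. For any coincidence $y_i=y_j$ with $i<j<C$, we have just seen that $i<i_*$. Let $\ell\leq R$ be the length of the longest common prefix of $\mathbf s_i$ and $\mathbf s_j$. The first $\ell+1$ outcomes of $\mathbf s_i$ exclude $\mathbf s_j$, so the state $y_i$ produces them with probability at most $1-M_j$. Thus
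\begin{equation}
\tfrac13<M_i\leq(1-M_j)\,M_{i+\ell+1}\leq\tfrac23\,M_{i+\ell+1},
\end{equation}
and therefore $i+\ell+1\geq i_*$. The earlier index of every coincidence lies between $i_*-R-1$ and $i_*-1$. Once these $R+1$ indices are removed, the remaining states $y_i$ with $i<C$ are distinct, so $d\geq C-R-1$. This proves (\ref{eq third}).

Finally, in a uniformly random binary record, two given positions carry the same block of length $m$ with probability $2^{-m}$, whether or not the blocks overlap. A union bound over the fewer than $L^2$ pairs of positions shows that $R>3\log_2L$ has probability below $1/L$.

\end{document}
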